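\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OM}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ff}{\widetilde{\mathfrak{F}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}

\title[Integral homology of Milnor fibers]{Integral homology of Milnor fibers of rank three oriented matroids}
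\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integral homology of the Milnor fiber of a real line arrangement, and more generally of a rank three oriented matroid, provided that no intersection point has multiplicity $4$ or a multiple of $3$ larger than $3$. This includes all arrangements with only double and triple points. The homology is torsion-free and depends only on the underlying matroid. For $n$ lines, the first homology has rank $n+1$ if the matroid is a $3$-net, and rank $n-1$ otherwise. With no condition on the multiplicities, we show that the twelfth power of the monodromy acts trivially on the first integral homology, and that this group is free of rank $n-1$ when $n$ is prime to $6$. The proofs use Euler's formula in place of Hodge theory and do not need realizability.
\end{abstract}

\keywords{Milnor fiber, oriented matroid, pseudoline arrangement, torsion, net}
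\subjclass[2020]{Primary: 32S55, 52C40; Secondary: 32S22, 52C30}
\maketitle

\section{Introduction}

The Milnor fiber of a central arrangement of $n$ hyperplanes is the affine hypersurface on which the product of their defining forms equals $1$ \cite{Mil}. It is a fiber of a bundle whose total space is the complement of the arrangement. The integral cohomology of the complement is torsion-free and determined by the matroid, by Orlik and Solomon \cite{OS}. For the Milnor fiber of a line arrangement it is a long-standing problem whether the matroid determines the first Betti number. Denham and Suciu ask the same question about torsion \cite[Question~1.2]{DS}.

Most of what is known concerns complex coefficients. For lines with only double and triple points, Libgober \cite{Lib} and Papadima and Suciu \cite{PS17} showed that the first Betti number is combinatorial. Yoshinaga \cite{Y13} and B.~Xie and Yu \cite{XY} studied real arrangements through their chambers. Recently B.~Xie, Yu and Zheng \cite{XYZ} used the Hodge index theorem to prove that the monodromy eigenvalues in degree one have order at most $5$, and at most $4$ for real arrangements.

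Less is known over $\ZZ$. The icosidodecahedral arrangement has $2$-torsion in the first homology of its Milnor fiber \cite{Y20}. Williams \cite{Wil} and Liu and W.~Xie \cite{LX} proved torsion-freeness when some line contains only points whose multiplicity is $2$ or prime to $n$. This hypothesis also forces the monodromy to be trivial.

M\"ucksch and Yoshinaga \cite{MY} constructed a finite complex $\Ff(\OM)$ for every oriented matroid $\OM$, which is homotopy equivalent to the Milnor fiber when $\OM$ is realizable. They ask whether two oriented matroids with the same underlying matroid can give different Betti numbers or different torsion.

In this paper we determine the integral homology of $\Ff(\OM)$ for a large class of oriented matroids of rank three. The main result is Theorem~\ref{thm:main}: if no flat of rank two has size $4,6,9,12,15,\dots$, then $H_*(\Ff(\OM);\ZZ)$ is torsion-free and is given by an explicit formula in terms of the matroid. So both questions of \cite{MY} have a negative answer in this class. To our knowledge, the absence of torsion is new already for straight real lines with double and triple points, and the formula for the Betti numbers is new for non-realizable oriented matroids.

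The main result rests on a structure theorem valid for all rank three oriented matroids (Theorem~\ref{thm:structure}). The part of $H_1(\Ff(\OM);\ZZ)$ moved by the monodromy is generated by classes at the triple and quadruple points alone. In particular, the order of the monodromy on this group divides $12$, and the homology is torsion-free and combinatorial whenever $n$ is prime to $6$. For topological line arrangements, by contrast, Sugawara \cite{Sug} showed that the first Betti number can be unbounded within one combinatorial type.

The proof describes $H_1$ by generators attached to the angles of the arrangement. For real lines and complex coefficients, a description by angles is due to Xie and Yu \cite{XY}. We add two ingredients. The first is a count on the plane graph formed by the angles at which a solution of the relations is nonzero (Theorems~\ref{thm:small} and~\ref{thm:triangle}). It is in the tradition of Cauchy's rigidity lemma and its use in Sylvester--Gallai problems \cite{Cha}. The second is that the relations at triple points become the incidence relations of a graph after a change of signs (Proposition~\ref{prop:G}). Neither ingredient depends on the coefficients.

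These results do not settle the general problem. Non-real arrangements are not treated, and two cases remain for oriented matroids (Problem~\ref{prob}).

\medskip\noindent
Section~\ref{sec:prelim} collects the facts we need on pseudocircles, Salvetti complexes and Aomoto--Betti numbers. Section~\ref{sec:webs} contains the combinatorial arguments. Section~\ref{sec:homology} applies them to the Milnor fiber.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\OM$ is a simple oriented matroid of rank three on a set $E$ of size $n$.

\subsection{Arrangements of pseudocircles}

We refer to \cite[Ch.~4--6]{BLSWZ}. The oriented matroid $\OM$ is represented by $n$ centrally symmetric simple closed curves in the oriented sphere $S^2$, called \emph{pseudocircles}. Any two of them meet in exactly one pair of antipodal points, and cross there. They decompose $S^2$ into \emph{vertices}, \emph{edges} and \emph{chambers}, which form a regular cell complex. A nonempty intersection of two closed cells is a closed cell, and no closed chamber contains two antipodal points.

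Chambers are topes. We let $Q(C)=\pm1$ be the product of the entries of the tope $C$, so that adjacent chambers have opposite signs. Each flat $X$ of rank two gives two antipodal vertices of \emph{multiplicity} $|X|$. By Levi's enlargement lemma, one can add a pseudocircle through any two points that do not yet lie on a common one.

An \emph{angle} is a pair $\alpha=(P,C)$ consisting of a chamber $C$ and a vertex $P$ of $C$. At a vertex of multiplicity $m$ we number the angles counterclockwise as $\alpha_i=(P,C_i)$, $i\in\ZZ/2m$. The two edges of $\alpha$ at $P$ are called $e^-(\alpha)$ and $e^+(\alpha)$, in counterclockwise order around $P$.

\begin{lemma}\label{lem:potential}
Let $y$ be a function from the angles to an abelian group. Suppose that its sum over the angles of each chamber, and over the angles at each vertex, is zero. Then $y_\alpha=g(e^+(\alpha))-g(e^-(\alpha))$ for a function $g$ on the edges, which is unique up to a constant.
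\end{lemma}

\begin{proof}
Draw an arrow across each angle $\alpha$ from the midpoint of $e^-(\alpha)$ to the midpoint of $e^+(\alpha)$. These arrows form the $1$-skeleton of a cell decomposition of $S^2$. Its $2$-cells correspond to the chambers and the vertices, and each is bounded by a directed cycle. Thus $y$ is a cocycle, and $H^1(S^2)=0$.
\end{proof}

\subsection{The Salvetti complex and the Milnor fiber}

The Salvetti complex $\Sc$ of $\OM$ \cite{Sal,GR,BZ} has the following cells:
\begin{itemize}
\item a $0$-cell for each chamber;
\item directed $1$-cells $C\to C'$ and $C'\to C$ for each pair of adjacent chambers;
\item a $2$-cell for each angle $\alpha_i$, bounded by the two paths
\[
C_i\to C_{i+1}\to\dots\to C_{i+m},\qquad C_i\to C_{i-1}\to\dots\to C_{i-m};
\]
\item a $3$-cell for each chamber $C$, whose closure contains all directed paths from $C$ to $-C$ that cross each pseudocircle once.
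\end{itemize}
Its cohomology ring is the Orlik--Solomon algebra of the underlying matroid. In particular $H_1(\Sc;\ZZ)\cong\ZZ^n$.

By \cite{MY}, a subdivision of $\Sc$ has a cellular map to the circle with two vertices, which takes each directed $1$-cell onto a positively directed half circle. The preimage of either vertex is homotopy equivalent to the homotopy fiber of this map, and $\Ff=\Ff(\OM)$ is defined to be one of these preimages. Together, the two preimages consist of the $0$-cells of $\Sc$, of $m-1$ arcs in each $2$-cell at a vertex of multiplicity $m$, and of $n-1$ discs in each $3$-cell.

Define the \emph{degree} of an edge loop in $\Sc$ as half of its signed length. Then $\Ff$ is homotopy equivalent to the infinite cyclic cover of $\Sc$ defined by the degree. The deck transformation $t$ is the \emph{monodromy}. We put
\[
H=H_1(\Ff;\ZZ),\qquad K=(t-1)H,\qquad \br{m}=1+t+\dots+t^{m-1}.
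\]
The polynomials $\br{a}$ and $\br{b}$ generate the same ideal of $\ZZ[t^{\pm1}]$ as $\br{\gcd(a,b)}$.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}[(a)]
\item As abelian groups, $H\cong\ZZ^{n-1}\oplus K$.
\item $\br{n}K=0$.
\item The group $H_2(\Ff;\ZZ)$ is free, the higher homology vanishes, and
\[
\chi(\Ff)=n\Big(3-2n+\sum_X(|X|-1)\Big),
\]
where $X$ runs through the flats of rank two.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Wang sequence identifies $H/K$ with the kernel of the degree $H_1(\Sc;\ZZ)\to\ZZ$.

(b) Let $\Delta_C$ be the common homotopy class of the directed paths from $C$ to $-C$ that cross each pseudocircle once. Every $1$-cell $a\colon C\to C'$ extends to such a path $a\pi$, and then $\pi\cdot(-a)$ is such a path for $C'$. Hence $\Delta_C\cdot(-a)=a\Delta_{C'}$. It follows that $\Delta_C\Delta_{-C}$ is central in $\pi_1(\Sc,C)$. It has degree $n$, so $(t^n-1)H=0$.

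(c) The complex $\Ff$ has dimension two. There are $f=2+2\sum_X(|X|-1)$ chambers, and $\sum_X|X|(|X|-1)=n(n-1)$. Counting the cells of both preimages gives $2\chi(\Ff)=f-4n(n-1)+(n-1)f$.
\end{proof}

\subsection{Aomoto--Betti numbers and nets}

Let $p$ be a prime. Let $Z_p$ be the space of functions $\eta\colon E\to\FF_p$ such that, for each flat $X$ of rank two, $\eta$ has sum zero on $X$ if $p$ divides $|X|$, and is constant on $X$ otherwise. This is the kernel of multiplication by the sum of the generators on the degree one part of the Orlik--Solomon algebra over $\FF_p$ \cite[Lemma~3.1]{PS17}. The \emph{Aomoto--Betti number} is $\beta_p=\dim Z_p-1$.

We call $\OM$ a \emph{$3$-net} if $E$ has a partition into three nonempty classes such that each flat of rank two either lies in one class or consists of one element from each class. In that case the class sizes satisfy $n_0n_1=n_0n_2=n_1n_2$. So exactly $n^2/9$ flats are of the second kind.

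The next lemma is an instance of a standard argument, cf.\ \cite{PS10}.

\begin{lemma}\label{lem:beta}
$\dim_{\FF_p}K/(p,t-1)K=\beta_p$.
\end{lemma}

\begin{proof}
Call this dimension $j$ and let $R=\FF_p[t]/(t-1)^2$. Since $H/K$ is free, $(t-1)(H/pH)=K/pK$. Hence $H\otimes_{\ZZ[t^{\pm1}]}R$ has dimension $n-1+j$. The universal coefficient theorem over $\FF_p[t^{\pm1}]$ gives $\dim H_1(\Sc;R)=n+j$.

On the other hand, the connecting maps of the coefficient sequence $0\to\FF_p\to R\to\FF_p\to0$ are, up to sign, dual to multiplication by the degree class, which is the sum of the generators. This gives $\dim H_1(\Sc;R)=(n-1)+\dim Z_p$.
\end{proof}

\section{Webs of angles}\label{sec:webs}

\begin{definition}\label{def:web}
A \emph{web} is a nonempty set of angles, called the \emph{marked} angles, with the following properties.
\begin{enumerate}[(W1)]
\item No chamber has exactly one marked angle.
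\item At each vertex $P$ of multiplicity $m$, the angle $\alpha_i$ is marked if and only if $\alpha_{i+m}$ is marked. We write $2s(P)$ for the number of marked angles at $P$.
\item We have $s(P)\neq1$. If $s(P)=2$, then no two consecutive angles $\alpha_i,\alpha_{i+1}$ at $P$ are both marked.
\end{enumerate}
A vertex or a chamber is \emph{marked} if it has a marked angle.
\end{definition}

Fix a web for the rest of this section. By (W3), marked vertices have multiplicity at least $3$.

\begin{lemma}\label{lem:half}
Let $P$ be a vertex on a pseudocircle $\ell$, and let $\ell^+$ be one of the two open arcs of $\ell$ from $P$ to $-P$. Then $\ell^+$ contains a marked vertex.
\end{lemma}

\begin{proof}
We first prove the following statement.

\smallskip\noindent
$(*)$ \emph{Let $V$ be a marked vertex, let $\lambda$ be a pseudocircle through $V$ in some enlargement of the arrangement, and let $D$ be one of its open hemispheres. Then there is a marked angle $(V,C)$ with $\overline C\subseteq D\cup\{V\}$.}

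\smallskip
If $\lambda$ is not in the original arrangement, it cuts two opposite angles at $V$. At least $s(V)-1\geq1$ uncut marked angles lie on the side of $D$. If $\lambda$ is in the original arrangement, then $s(V)$ marked angles lie on the side of $D$. They cannot all have an edge on $\lambda$. Otherwise $s(V)=2$, and by (W2) two consecutive angles would be marked.

In both cases there is a marked angle $(V,C)$ whose two edges leave $V$ into $D$. Prolong these edges to $-V$. The resulting arcs bound a closed lune that contains $\overline C$ and lies in $D\cup\{\pm V\}$. Since $-V\notin\overline C$, statement $(*)$ follows.

By $(*)$ and (W1), not all marked vertices lie on $\ell$. Let $D_0$ be an open hemisphere of $\ell$ that contains one. Enlarge the arrangement so that each marked vertex in $D_0$ lies on a pseudocircle through $P$. These pseudocircles meet $D_0$ in disjoint arcs from $P$ to $-P$. Choose a marked vertex $V\in D_0$ whose arc is closest to $\ell^+$. Let $\lambda$ be its pseudocircle, and let $D$ be the hemisphere of $\lambda$ that contains $\ell^+$.

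By $(*)$ and (W1) there is a marked vertex in $D\cap\overline{D_0}$. This set is the union of $\ell^+$ and the open lune $D\cap D_0$. The lune contains no marked vertex, by the choice of $V$.
\end{proof}

We now turn the web into a graph $\Gamma\subset S^2$. Choose a center in each marked chamber, and join it by disjoint \emph{spokes} to the vertices of its marked angles. Spokes correspond to marked angles. For a marked angle $\alpha$, let $c(\alpha)\geq2$ be the number of marked angles of its chamber. We call $\alpha$ \emph{big} if $c(\alpha)\geq3$.

The spokes cut a small disc around a marked vertex $P$ into $2s(P)$ sectors, called \emph{corners}. The \emph{width} $w(\gamma)\geq1$ of a corner $\gamma$ is the number of edges of the arrangement that leave $P$ through it. Opposite corners have the same width, and the widths of $s(P)$ consecutive corners add up to the multiplicity of $P$.

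A \emph{face} is a component of $S^2\setminus\Gamma$; it need not be a disc. Let $k(\gamma)$ be the number of corners of the face that contains $\gamma$. Every face has a corner, so Euler's formula gives
\begin{equation}\label{eq:euler}
\begin{gathered}
\sum_{P\text{ marked}}\kappa(P)\geq2,\\
\kappa(P):=1-2s(P)+\sum_{\alpha}\frac1{c(\alpha)}+\sum_{\gamma}\frac1{k(\gamma)},
\end{gathered}
\end{equation}
where $\alpha$ and $\gamma$ run through the marked angles and the corners at $P$.

A \emph{strand} is an arc of a pseudocircle between two consecutive marked vertices. It meets $\Gamma$ only at its ends, so it joins two corners of the same face. By Lemma~\ref{lem:half}, a strand that starts at $P$ ends before it reaches $-P$. Therefore \emph{different strands starting at $P$ end at different vertices}, and none of them ends at $P$.

A corner $\gamma$ has two \emph{sides}, namely its bounding spokes. Following the boundary of the face along a side and through a center, we reach a \emph{neighboring} corner, which lies at a different vertex. The side is \emph{direct} if a strand joins $\gamma$ to this neighbor. Let $\nu(\gamma)\in\{0,1,2\}$ be the number of sides of $\gamma$ that are not direct.

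\begin{lemma}\label{lem:corner}\hfill
\begin{enumerate}[(a)]
\item $k(\gamma)\geq1+w(\gamma)+\nu(\gamma)$. If $w(\gamma)\geq2$, the two neighbors of $\gamma$ are distinct.
\item If $\alpha$ is not big, its spoke is a direct side of at most one of the two corners that it bounds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The face contains $\gamma$, the $w(\gamma)$ distinct corners at the ends of its strands, and its neighbors. This proves the inequality if the neighbors are distinct.

Suppose they coincide. Then the chambers of the two sides of $\gamma$ have two vertices in common, so they share an edge joining these vertices. The four spokes around this edge enclose a face with two corners. Since there are at least four spokes at the vertex of $\gamma$, the corner $\gamma$ belongs to this face. Thus $k(\gamma)=2$, $w(\gamma)=1$ and $\nu(\gamma)=0$.

(b) The neighbors of the two corners along this spoke lie at the same vertex. If both sides were direct, two different strands would have the same ends.
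\end{proof}

\begin{theorem}\label{thm:small}
Every web has a marked vertex of multiplicity $3$ or $4$.
\end{theorem}

\begin{proof}
By \eqref{eq:euler} it suffices to show $\kappa(P)\leq0$ for a marked vertex $P$ of multiplicity $m\geq5$. Write $s=s(P)$.

Assign each marked angle at $P$ to one of the two corners bounded by its spoke. If the angle is not big, choose a corner for which this side is not direct. Let $a(\gamma)\in\{0,1,2\}$ be the number of angles assigned to $\gamma$, so that $\sum_\gamma a(\gamma)=2s$. If $b$ of these angles are big, then Lemma~\ref{lem:corner} gives
\[
\frac1{k(\gamma)}\leq\frac1{1+w(\gamma)+a(\gamma)-b}\leq\frac1{1+w(\gamma)+a(\gamma)}+\frac b6.
\]
A big angle has $1/c(\alpha)\leq\frac12-\frac16$. Hence
\[
\kappa(P)\leq1-s+\Sigma,\qquad\Sigma:=\sum_\gamma\frac1{1+w(\gamma)+a(\gamma)}.
\]
We show that $\Sigma\leq s-1$, using the following inequalities for $a\in\{0,1,2\}$:
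\[
\frac1{2+a}\leq\frac12-\frac a8,\qquad
\frac1{3+a}\leq\frac13-\frac a{15},\qquad
\frac1{4+a}\leq\frac14-\frac a{24}.
\]

\textbf{Case 1: $s\geq4$.} Then $\Sigma\leq s-\frac{2s}8\leq s-1$.

\textbf{Case 2: $s=2$.} All widths are at least $2$ by (W3), and two of them are at least $3$ because $m\geq5$. So $\Sigma\leq\frac23+\frac24-\frac4{24}=1$.

\textbf{Case 3: $s=3$ and at least four widths are $\geq2$.} Then $\Sigma\leq\frac22+\frac43-\frac6{15}<2$.

\textbf{Case 4: $s=3$ and the widths are $1,1,w,1,1,w$ with $w\geq3$.} Consider two adjacent corners of width $1$. They receive $N$ angles in total, where $1\leq N\leq3$, because the angle between them goes to one of them. For $N=1,2,3$ they contribute at most $\frac56,\frac34,\frac7{12}$ respectively. In each case this is at most $\frac78-\frac N{24}$. So $\Sigma\leq2\cdot\frac78+\frac24-\frac6{24}=2$.
\end{proof}

A \emph{triangle} is a face with exactly three corners. Suppose that all widths are at least $2$. By Lemma~\ref{lem:corner}(a), the corners of a triangle then have width $2$, are neighbors of each other, and have only direct sides. We call a triangle \emph{tight} if its three vertices have $s=2$ and none of the six angles on its boundary is big.

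\begin{theorem}\label{thm:triangle}
A web in which all widths are at least $2$ has a tight triangle.
\end{theorem}

\begin{proof}
Let $b(P)$ be the number of big angles at $P$, and let $\tau(P)$ be the number of corners at $P$ that lie in triangles. Since $k(\gamma)\geq3+\nu(\gamma)$, we have
\[
\frac1{k(\gamma)}\leq\frac3{10}-\frac{\nu(\gamma)}{20}+
\begin{cases}\frac1{30}&\text{if }k(\gamma)=3,\\0&\text{otherwise.}\end{cases}
\]
At a marked vertex $P$ we have $\sum_\gamma\nu(\gamma)\geq2s(P)-b(P)$ by Lemma~\ref{lem:corner}(b), and $\sum_\alpha1/c(\alpha)\leq s(P)-b(P)/6$. Thus
\[
\kappa(P)\leq1-\frac{s(P)}2-\frac7{60}\,b(P)+\frac{\tau(P)}{30}.
\]
Let $B$ be the total number of big angles and $T$ the number of triangles. Then \eqref{eq:euler} gives
\[
2\leq\sum_{P\text{ marked}}\Big(1-\frac{s(P)}2\Big)-\frac7{60}B+\frac T{10}.
\]
A center with $c$ spokes lies on at most $c$ faces. So at most $B$ triangles have a big angle on their boundary.

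Suppose that no triangle is tight. Then each of the remaining triangles has a corner at a vertex $P$ with $s(P)\geq3$. By Lemma~\ref{lem:corner}(b), two adjacent corners at $P$ cannot both lie in such triangles. Hence $T\leq B+\sum_{s(P)\geq3}s(P)$, and
\[
2\leq\sum_{s(P)\geq3}\Big(1-\frac25s(P)\Big)-\frac B{60}\leq0.
\]
This is a contradiction.
\end{proof}

\section{Homology of the Milnor fiber}\label{sec:homology}

Let $\Lambda=\ZZ[q^{\pm1}]$ and $t=q^2$. For $j\in\ZZ$ put $[j]=(q^j-q^{-j})/(q-q^{-1})\in\Lambda$, so that $[m]=q^{1-m}\br{m}$. Let
\[
\bH=H\otimes_{\ZZ[t^{\pm1}]}\Lambda=H\oplus qH,\qquad\bK=(t-1)\bH=K\oplus qK.
\]
Then $\bH$ is the first homology of the cellular chain complex of $\Sc$ over $\Lambda$ in which $\partial(C\to C')=qC'-C$. Indeed, this is the chain complex of two copies of the infinite cyclic cover.

\begin{definition}
An \emph{angle system} in a $\Lambda$-module $M$ is a function $\alpha\mapsto u_\alpha\in M$ with the following properties. Here $u_i=u_{\alpha_i}$ at a vertex of multiplicity $m$.
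\begin{enumerate}[({A}1)]
\item The sum of the $u_\alpha$ over the angles of each chamber is zero.
\item At each vertex, $u_i=q^mu_{i+m}$ and $[m]u_i=0$ for all $i$.
\item At each vertex, $\sum_{j=0}^{m-1}[j-d]\,u_{i+j}=0$ for all $i$ and all $d\in\ZZ$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:support}
The support of a nonzero angle system is a web.
\end{lemma}

\begin{proof}
Conditions (W1) and (W2) follow from (A1) and (A2). If (W3) fails at a marked vertex, there is an $i$ with $u_{i+2}=\dots=u_{i+m-1}=0$. Then (A3) with $d=0$ and $d=1$ gives $u_{i+1}=u_i=0$. So the vertex is not marked, a contradiction.
\end{proof}

Let $e$ be the edge between two adjacent chambers $C$ and $C'$. The loop $C\to C'\to C$ gives the chain
\[
\mu(C,e)=(C\to C')+q\,(C'\to C),\qquad\partial\mu(C,e)=(t-1)C.
\]
For an angle $\alpha=(P,C)$ we obtain a cycle $x_\alpha=\mu(C,e^+(\alpha))-\mu(C,e^-(\alpha))$.

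\begin{proposition}\label{prop:presentation}\hfill
\begin{enumerate}[(a)]
\item The classes $x_\alpha$ generate $\bH$. Their sum over each chamber is zero, and at each vertex
\begin{equation}\label{eq:local}
\sum_{j=0}^{m-1}q^jx_{i+j}=0=\sum_{j=0}^{m-1}q^jx_{i-j}\qquad\text{for all }i.
\end{equation}
\item After inverting $t-1$, these generators and relations present $\bH$.
\item The classes $u_\alpha=(q-q^{-1})x_\alpha$ generate $\bK$ and form an angle system.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In the fundamental groupoid of $\Sc$, impose the relations that for each $C$ all loops $C\to C'\to C$ are equal. Call their common value $\mu_C$. If $a\colon C\to C'$ and $b\colon C'\to C$ are $1$-cells, then $\mu_Ca=aba=a\mu_{C'}$. So $\mu_C$ is central in the resulting quotient of $\pi_1(\Sc,C)$.

Killing $\mu_C$ as well identifies $b$ with $a^{-1}$. What is left is the fundamental group of the cell decomposition of $S^2$ dual to the arrangement, which is trivial. Hence the quotient is generated by $\mu_C$, which has degree one. The imposed relations therefore normally generate the kernel of the degree, and the $x_\alpha$ generate $\bH$.

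The sum over a chamber telescopes. At a vertex, put $a_j=(C_j\to C_{j+1})$ and $b_j=(C_j\to C_{j-1})$. Then $x_j=a_j+qb_{j+1}-b_j-qa_{j-1}$. The boundary of the $2$-cell of $\alpha_i$ is $D_i=\sum_{j=0}^{m-1}q^j(a_{i+j}-b_{i-j})$. Substitution gives the identities of chains
\begin{align*}
R_i&:=\sum_{j=0}^{m-1}q^jx_{i+j}=D_i-qD_{i-1},\\
L_i&:=\sum_{j=0}^{m-1}q^jx_{i-j}=D_i-qD_{i+1}.
\end{align*}
This proves \eqref{eq:local}.

(b) When $t-1$ is invertible, the $\mu(C,e)$ form a basis of the $1$-chains. A chain is a cycle exactly when, for each $C$, the coefficients of the $\mu(C,e)$ have sum zero. So the module of cycles is presented by the $x_\alpha$ and the chamber relations. The $R_i$ and $L_i$ generate the boundaries, because $R_i+qL_{i-1}=(1-t)D_i$.

(c) Generation and (A1) follow from (a). The identity $R_i-qR_{i+1}=x_i-q^mx_{i+m}$ shows that $x_i=q^mx_{i+m}$ in $\bH$. Applying this twice gives $(q^m-q^{-m})x_i=0$, and (A2) follows. Finally, \eqref{eq:local} implies $\sum_{j=0}^{m-1}q^{\pm(j-d)}x_{i+j}=0$ for both signs. The difference of these two equations is (A3).
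\end{proof}

We next study angle systems on which $t$ acts as $-1$.

\begin{proposition}\label{prop:minus}
Let $M$ be a $\Lambda$-module with $(t+1)M=0$ and without $2$-torsion. Then every angle system in $M$ is zero.
\end{proposition}

\begin{proof}
On $M$ we have $[j]=0$ for even $j$ and $[j]=\pm1$ for odd $j$. By (A2), an angle system $u$ vanishes at the vertices of odd multiplicity. At the other vertices, each relation in (A2) and (A3) involves only chambers of one sign. So the restriction of $u$ to the chambers of one sign, extended by zero, is again an angle system.

If $u\neq0$, we may therefore assume that it is supported on the chambers of one sign. Then all widths in its web are even, and Theorem~\ref{thm:triangle} provides a tight triangle. Each corner of this triangle lies between angles $\alpha_i$ and $\alpha_{i+2}$, and these are the only marked angles among $\alpha_i,\dots,\alpha_{i+m-1}$. So (A3) with $d=1$ gives $u_i=u_{i+2}$. In each of the three chambers on the boundary, the two marked angles have opposite values by (A1). Going once around the triangle yields $u_\alpha=-u_\alpha$ for a marked angle $\alpha$, a contradiction.
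\end{proof}

The contribution of the triple points is governed by the following group. Let $G$ be the abelian group with one generator for each vertex of multiplicity $3$ in $S^2$, and one relation for each chamber: the sum of its vertices of multiplicity $3$ is zero.

\begin{proposition}\label{prop:G}
The group $G$ is free of rank at most $1$, and its rank is $1$ if and only if $\OM$ is a $3$-net. If no flat of rank two has size $3j$ with $j\geq2$, then its rank is $\beta_3$.
\end{proposition}

\begin{proof}
We regard a homomorphism $v$ from $G$ to a field as a function on all vertices, which is zero at those of multiplicity different from $3$.

\textbf{Step 1: $G$ is free.} Consider the equivalence relation on edges generated by two rules. At a vertex of multiplicity $3$, edges that are two steps apart in the cyclic order are equivalent. At any other vertex, all incident edges are equivalent. Let $r+1$ be the number of classes.

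Let $\FF$ be any field and $v\in\Hom(G,\FF)$. The function $y_{(P,C)}=Q(C)v(P)$ has sum zero on each chamber. It also has sum zero at each vertex, because the signs alternate. By Lemma~\ref{lem:potential},
\begin{equation}\label{eq:vg}
Q(C)\,v(P)=g(e^+(\alpha))-g(e^-(\alpha))\qquad\text{for all }\alpha=(P,C),
\end{equation}
for some function $g$ on the edges, and $g$ is constant on each class. Conversely, if $g$ is constant on each class, then \eqref{eq:vg} defines $v(P)$ independently of $C$, and $v\in\Hom(G,\FF)$. Hence $\dim\Hom(G,\FF)=r$ for every field $\FF$, and $G\cong\ZZ^r$.

\textbf{Step 2: reduction modulo $3$.} Let $v\in\Hom(G,\FF_3)$. Now Lemma~\ref{lem:potential} also applies to $y_{(P,C)}=v(P)$, and gives a function $\eta$ on the edges. At a vertex $P$ of multiplicity $3$, its values on opposite edges differ by $3v(P)=0$. At any other vertex, its values on all incident edges agree. So $\eta$ is constant along each pseudocircle and may be regarded as a function on $E$.

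Three elements of $\FF_3$ have equal cyclic differences exactly when their sum is zero. Thus $\Hom(G,\FF_3)$ is the space of functions $E\to\FF_3$ that have sum zero on the rank two flats of size $3$ and are constant on the other rank two flats, taken modulo constants. The nonconstant functions of this kind are exactly the colorings that make $\OM$ a $3$-net. If no flat of rank two has size $3j$ with $j\geq2$, this space of functions is $Z_3$.

\textbf{Step 3: $r\leq1$.} By Step 2, every nonzero $v\in\Hom(G,\FF_3)$ is nonzero at exactly $N=2n^2/9$ vertices. Suppose that $r\geq2$. Group the classes of Step 1 into three nonempty sets $S_0,S_1,S_2$. The edges at any vertex belong to at most two classes. Let $N_{ij}$ be the number of vertices that have edges in both $S_i$ and $S_j$.

Apply \eqref{eq:vg} over $\FF_3$ to the three indicator functions of the $S_i$, and to the function that equals $i$ on $S_i$. This gives
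\[
N_{01}+N_{02}=N_{01}+N_{12}=N_{02}+N_{12}=N_{01}+N_{02}+N_{12}=N,
\]
which is impossible because $N>0$.
\end{proof}

\begin{example}
For the braid arrangement of six planes, the sphere is the surface of a cube with both diagonals drawn on each face. The vertices of the cube have multiplicity $3$ and the centers of its faces have multiplicity $2$. There are two classes of edges: the edges of the cube and the half diagonals. So $G\cong\ZZ$.
\end{example}

For $j=3,4$ put $K_j=K/\br{j}K$ and $\bK_j=\bK/[j]\bK=K_j\oplus qK_j$.

\begin{theorem}\label{thm:structure}
Let $\OM$ be a simple oriented matroid of rank three on $n$ elements. Then $K\cong K_3\oplus K_4$, so that
\[
H_1(\Ff(\OM);\ZZ)\cong\ZZ^{n-1}\oplus K_3\oplus K_4
\]
as abelian groups, and $t^{12}$ acts as the identity on $H_1(\Ff(\OM);\ZZ)$. Moreover:
\begin{enumerate}[(a)]
\item $K_3=0$ unless $3$ divides $n$ and some flat of rank two has size $3$.
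\item $K_4=0$ unless $n$ is even and some flat of rank two has size $4$.
\item If $4$ does not divide $n$, then $K_4$ is a finite $2$-group whose minimal number of generators is $\beta_2$.
\item If no flat of rank two has size $3j$ with $j\geq2$, then $K_3\cong\ZZ^{2\beta_3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be the angle system of Proposition~\ref{prop:presentation}(c). Let $\bK'\subseteq\bK$ be the submodule generated by its values at the vertices of multiplicity $3$ and $4$. The image of $u$ in $\bK/\bK'$ is an angle system that vanishes at these vertices. By Lemma~\ref{lem:support} and Theorem~\ref{thm:small} it is zero. So $\bK=\bK'$.

By (A2), the generators of $\bK'$ are annihilated by $\br{3}$ or by $\br{4}$, according to the multiplicity of their vertex. Hence $\br{3}\br{4}K=0$. Since $\br{4}-t\br{3}=1$, we get $K\cong K_3\oplus K_4$. Since $(t-1)\br{3}\br{4}$ divides $t^{12}-1$, the monodromy has order dividing $12$ on $H$.

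(a), (b) If there is no vertex of multiplicity $3$, then $\br{4}K=0$ and so $K_3=0$. Likewise $K_4=0$ if there is no vertex of multiplicity $4$. By Lemma~\ref{lem:basic}(b), $K_j$ is annihilated by $\br{\gcd(j,n)}$. This gives the conditions on $n$.

(c) In this case $(t+1)K_4=0$. For every odd prime $p$, Proposition~\ref{prop:minus} shows that the image of $u$ in $\bK_4/p\bK_4$ is zero, so $K_4=pK_4$. As $K_4$ is a finitely generated abelian group, it is a finite $2$-group. We have $K_3/(2,t-1)K_3=0$, and therefore $K_4/2K_4=K/(2,t-1)K$. Now apply Lemma~\ref{lem:beta}.

(d) Let $\overline\Lambda=\Lambda/([3])$, a free abelian group of rank $4$. If $3$ does not divide $m$, then $[m]$ is a unit of $\overline\Lambda$. So by (A2), the image of $u$ in $\bK_3$ is supported at the vertices of multiplicity $3$.

Put $\theta=-[2]$. In $\overline\Lambda$ we have $\theta^2=[3]+1=1$. At a vertex of multiplicity $3$, relation (A3) with $d=0$ reads $u_{i+1}=\theta u_{i+2}$. Multiply $u_\alpha$ by $\theta$ whenever the chamber of $\alpha$ has negative sign. The modified values are constant around each vertex and still have sum zero on each chamber. They define a surjection
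\[
\varphi\colon G\otimes\overline\Lambda\longrightarrow\bK_3.
\]
By Proposition~\ref{prop:G}, its source is a free abelian group of rank $4\beta_3$.

Now let $q$ act on $\CC$ by a primitive cube root of unity $\omega$. For each $v\in\Hom(G,\CC)$, the assignment $x_{(P,C)}\mapsto v(P)$ satisfies the chamber relations and \eqref{eq:local}. By Proposition~\ref{prop:presentation}(b) it defines a $\Lambda$-linear map $\bH\to\CC$. Therefore $\omega^2$ is an eigenvalue of $t$ on $H\otimes\CC$ with multiplicity at least $\beta_3$, and so is its conjugate. It follows that $K_3$ has rank at least $2\beta_3$, and that $\bK_3$ has rank at least $4\beta_3$.

Hence $\varphi$ is an isomorphism. Since $\bK_3=K_3\oplus qK_3$, the group $K_3$ is free of rank $2\beta_3$.
\end{proof}

Theorem~\ref{thm:structure}(b),(d), Proposition~\ref{prop:G} and Lemma~\ref{lem:basic} now give the main result.

\begin{theorem}\label{thm:main}
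Let $\OM$ be a simple oriented matroid of rank three on $n$ elements. Suppose that no flat of rank two has size $4$ or size $3j$ with $j\geq2$. Then $H_*(\Ff(\OM);\ZZ)$ is torsion-free and depends only on the underlying matroid. Explicitly,
\[
H_1(\Ff(\OM);\ZZ)\cong
\begin{cases}
\ZZ^{n+1}&\text{if $\OM$ is a $3$-net,}\\
\ZZ^{n-1}&\text{otherwise,}
\end{cases}
\]
and $H_2(\Ff(\OM);\ZZ)$ has rank $\chi(\Ff)-1+b_1(\Ff)$, with $\chi(\Ff)$ as in Lemma~\ref{lem:basic}(c).
\end{theorem}

Parts (a)--(c) of Theorem~\ref{thm:structure} give a statement with no hypothesis on the flats.

\begin{corollary}\label{cor:n}
Suppose that $n$ is divisible by neither $3$ nor $4$. Then $b_1(\Ff(\OM))=n-1$, and $H_*(\Ff(\OM);\ZZ)$ has no odd torsion. It is torsion-free if and only if $\beta_2=0$, and this always holds when $n$ is prime to $6$.
\end{corollary}

\begin{remark}
The statements on $H_1$ in Theorems~\ref{thm:structure} and~\ref{thm:main} and Corollary~\ref{cor:n} hold for the geometric Milnor fiber of every central real arrangement of rank at least three. In rank three this follows from \cite{MY}. In higher rank, restrict to a generic real subspace of dimension three. This preserves the flats of rank two and the fundamental group of the complement with its degree map \cite{HL}.
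\end{remark}

\begin{example}
The non-Pappus matroid has nine elements and eight rank two flats of size $3$; its other rank two flats have size $2$. A $3$-net on nine elements needs nine flats of size $3$. So every orientation of this non-realizable matroid has $H_1(\Ff;\ZZ)\cong\ZZ^8$.
\end{example}

\section{Conclusion}

By Theorem~\ref{thm:structure}, the integral homology of $\Ff(\OM)$ in rank three is known once $K_3$ and $K_4$ are known. The exclusion of quadruple points in Theorem~\ref{thm:main} cannot simply be dropped. The icosidodecahedral arrangement has $16$ lines and only double and quadruple points, and its $H_1$ has $2$-torsion \cite{Y20}. The arguments above do not answer the following questions.

\begin{problem}\label{prob}\hfill
\begin{enumerate}[1)]
\item Is $K_3\cong\ZZ^{2\beta_3}$ for every oriented matroid of rank three, including those with flats of size $6,9,\dots$?
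\item Is $K_4\cong(\ZZ/2)^{\beta_2}$ for every oriented matroid of rank three?
\end{enumerate}
\end{problem}

Positive answers to both would show that the matroid determines $H_*(\Ff(\OM);\ZZ)$ in rank three without exception.

\begin{thebibliography}{BLSWZ99}

\bibitem[BLSWZ99]{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem[BZ92]{BZ} A.~Bj\"orner and G.~M.~Ziegler, \emph{Combinatorial stratification of complex arrangements}, J. Amer. Math. Soc. \textbf{5} (1992), 105--149.

\bibitem[Cha70]{Cha} G.~D.~Chakerian, \emph{Sylvester's problem on collinear points and a relative}, Amer. Math. Monthly \textbf{77} (1970), 164--167.

\bibitem[DS14]{DS} G.~Denham and A.~I.~Suciu, \emph{Multinets, parallel connections, and Milnor fibrations of arrangements}, Proc. London Math. Soc. \textbf{108} (2014), 1435--1470.

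\bibitem[GR90]{GR} I.~M.~Gel'fand and G.~L.~Rybnikov, \emph{Algebraic and topological invariants of oriented matroids}, Soviet Math. Dokl. \textbf{40} (1990), 148--152.

\bibitem[HL73]{HL} H.~A.~Hamm and L\^e D.~T., \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 317--355.

\bibitem[Lib12]{Lib} A.~Libgober, \emph{On combinatorial invariance of the cohomology of the Milnor fiber of arrangements and the Catalan equation over function fields}, Adv. Stud. Pure Math. \textbf{62} (2012), 175--187.

\bibitem[LX23]{LX} Y.~Liu and W.~Xie, \emph{The homology groups of finite cyclic covering of line arrangement complement}, arXiv:2312.10939.

\bibitem[Mil68]{Mil} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Princeton University Press, 1968.

\bibitem[MY25]{MY} P.~M\"ucksch and M.~Yoshinaga, \emph{Milnor fibrations and oriented matroids}, arXiv preprint, 2025.

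\bibitem[OS80]{OS} P.~Orlik and L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem[PS10]{PS10} S.~Papadima and A.~I.~Suciu, \emph{The spectral sequence of an equivariant chain complex and homology with local coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2685--2721.

\bibitem[PS17]{PS17} S.~Papadima and A.~I.~Suciu, \emph{The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy}, Proc. London Math. Soc. \textbf{114} (2017), 961--1004.

\bibitem[Sal87]{Sal} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\CC^N$}, Invent. Math. \textbf{88} (1987), 603--618.

\bibitem[Sug26]{Sug} S.~Sugawara, \emph{Alexander modules and Milnor fibers of topological line arrangements}, arXiv:2611.32339.

\bibitem[Wil11]{Wil} K.~Williams, \emph{The homology groups of the Milnor fiber associated to a central arrangement of hyperplanes in $\CC^3$}, arXiv:1110.0822.

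\bibitem[XY25]{XY} B.~Xie and C.~Yu, \emph{Homology of local systems on real line arrangement complements}, arXiv:2512.21531.

\bibitem[XYZ26]{XYZ} B.~Xie, C.~Yu and Z.~Zheng, \emph{Monodromy eigenvalues of Milnor fibers for line arrangements}, arXiv:2609.06416.

\bibitem[Yos13]{Y13} M.~Yoshinaga, \emph{Milnor fibers of real line arrangements}, arXiv:1301.1430.

\bibitem[Yos19]{Y20} M.~Yoshinaga, \emph{Double coverings of arrangement complements and $2$-torsion in Milnor fiber homology}, arXiv:1902.06256.

\end{thebibliography}

\end{document}
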